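\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\Sk}{\mathbb{S}_k}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\newcommand{\col}[2]{\left[\begin{smallmatrix}#1\\#2\end{smallmatrix}\right]}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{algo}[equation]{Algorithm}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}
\title[hecke operators via euclid's algorithm]{hecke operators for arbitrary congruence subgroups via euclid's algorithm}
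\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short proof of Assaf's theorem that the Hecke operator $T_p$, on cusp forms of weight $k$ for an arbitrary congruence subgroup, can be computed in time quasi-linear in $p$. The Hermite normal form and Euclid's algorithm take the place of Merel's theory of Heilbronn matrices. The resulting bound is sharper, and the same argument treats general double coset operators.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Motivation}

An elliptic curve over $\QQ$ whose mod $N$ Galois representation lands in a subgroup $G\subseteq GL_2(\ZZ/N\ZZ)$ gives a rational point on a modular curve $X_G$. Serre's uniformity question \cite{serre} and Mazur's Program B \cite{mazur} therefore lead to the study of $X_G$ for general $G$. Its zeta function is read off from the Hecke operators, so one wants to compute these quickly.

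In \cite{assaf}, Assaf gave two methods for doing so. The first applies coset representatives to a modular symbol and expands the result by continued fractions. For $T_p$, its running time contains a factor $\log(Np)$. The second method, which proves his main theorem, lowers this factor to $\log p$ by means of Merel's theory \cite{merel91,merel94}. We show that a change in the order of operations in the first method gives the main theorem directly.

\subsection{Main Results}

Fix $G\subseteq GL_2(\ZZ/N\ZZ)$ and a weight $k\ge2$, and write a bar for reduction modulo $N$. Put
\[
\Gamma=\{\gamma\in SL_2(\ZZ)\mid\bar\gamma\in G\},\qquad
I_G=[SL_2(\ZZ):\Gamma],\qquad d=\dim S_k(\Gamma).
\]
We assume $d\ge1$, since otherwise there is nothing to compute.

\begin{defn}
Let $\eta=\sm{-1}001$. The group $G$ is of \emph{real type} if $\bar\eta$ normalizes it.
\end{defn}

As in \cite{assaf}, we represent $S_k(\Gamma)$ by modular symbols. The space of modular symbols is spanned by $(k-1)I_G$ Manin symbols, which we call the \emph{generators}. To \emph{compute} a Hecke operator is to write the image of each generator as a linear combination of generators. This is the task whose cost is counted in \cite[Corollary 4.5.11]{assaf}. The passage to a $d\times d$ matrix is linear algebra, which we count separately in Corollary~\ref{cor:intro matrix}.

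\begin{rem}
Arithmetic operations in $\QQ$, rounding, comparisons and table accesses each count as one field operation. The input is that of \cite{assaf}. We have a list of representatives for $\Gamma\backslash SL_2(\ZZ)$, and a function $\operatorname{CosetIndex}$, of cost $C\ge1$, which locates in this list the coset of a matrix given over $\ZZ$ or modulo $N$. As in \cite[Section 4.5]{assaf}, the hypothesis $\bar p\in\det(G)$ comes with an element $\delta\in G$ of determinant $\bar p$. Nothing else is precomputed.
\end{rem}

\begin{thm}[Corollary \ref{cor:Tp}]\label{thm:main}
Let $G$ be of real type, and let $p\nmid N$ be a prime with $\bar p\in\det(G)$. Then $T_p$ can be computed on $S_k(\Gamma)$ in
\[
O\bigl((C+k)\,d\,p\log p\bigr)
\]
field operations. The algorithm is uniform in $G$, $k$ and $p$, and the implied constant is absolute.
\end{thm}

The idea is as follows. The image of a Manin symbol is a sum of terms $\beta(P\otimes\{0,\infty\})$, where $\beta$ is an integer matrix of determinant $p$ whose entries grow with the level. Before expanding such a term, we write $\beta=hA$ with $h\in SL_2(\ZZ)$ and $A$ in Hermite normal form. The factor $h$ matters only through its coset. The path $A\{0,\infty\}$ has the form $\{b/p,\infty\}$, and Euclid's algorithm expands it in at most $1+\log_2p$ steps. Finally, we take $P$ to be a power of a vector, so that a matrix acts on $P$ by acting on that vector.

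The same method applies to the operator $T_\alpha$ of a double coset $\Gamma\alpha\Gamma$, where $\alpha\in GL_2^+(\QQ)$. Scaling $\alpha$ by $t$ multiplies $T_\alpha$ by $t^{k-2}$, so we take $\alpha$ to have coprime integer entries. Put $D=\det\alpha$ and $I_\alpha=[\Gamma:\Gamma\cap\alpha^{-1}\Gamma\alpha]$.

\begin{thm}[Corollary \ref{cor:Talpha}]\label{thm:double}
Let $G$ be of real type and suppose that $\eta\alpha\eta\in\Gamma\alpha\Gamma$. Then, whether or not $D$ is prime to $N$, the operator $T_\alpha$ can be computed on $S_k(\Gamma)$ in
\[
O\bigl((C+k)\,d\,I_\alpha\log(2DI_\alpha)\bigr)
\]
field operations.
\end{thm}

\begin{cor}[Corollary \ref{cor:matrix}]\label{cor:intro matrix}
In both theorems, $O(d^3)$ further field operations give the matrix of the operator in a basis of $S_k(\Gamma)$ that depends only on $G$ and $k$.
\end{cor}

\subsection{Recovering known results}

The main theorem of \cite{assaf} is Theorem 1.2.5 there. It has the hypotheses of Theorem~\ref{thm:main} and the bound $O(Cd\cdot k\log k\cdot p\log p)$, so it follows from $C+k=O(Ck\log k)$.

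We shall see that $I_\alpha\le N^3D^2$. Hence Theorem~\ref{thm:double} contains the two double coset theorems \cite[Theorems 1.2.7 and 1.2.10]{assaf}, as Table~\ref{tab} shows. In the table, $\operatorname{In}$ is the cost of a membership test in $G$, and we exclude the case $N=D=1$, where $T_\alpha$ is the identity.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|}
\hline
\textbf{Operator} & \textbf{Bound in \cite{assaf}} & \textbf{Bound here}\\
\hline
$T_p$ & $Ck\log k\cdot d\,p\log p$ & $(C+k)\,d\,p\log p$\\
\hline
$T_\alpha$, $(D,N)=1$ & $Ck\log k\cdot d\,I_\alpha\log(ND)$ & $(C+k)\,d\,I_\alpha\log(ND)$\\
\hline
$T_\alpha$ & $Ck\log k\cdot d\,I_\alpha\log(ND)+d\,I_G^2\operatorname{In}$ & $(C+k)\,d\,I_\alpha\log(ND)$\\
\hline
\end{tabular}
\medskip
\caption{Field operations, up to absolute constants}\label{tab}
\end{table}

\begin{rem}
In \cite{assaf} the letter $d$ is introduced as $\dim S_2(\Gamma)$, and then used as $\dim S_k(\Gamma)$ (see Example 1.2.6 there). We follow the second usage. Remark~\ref{rem:genus} treats the first.
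\end{rem}

\subsection{Related Literature}

The expansion of modular symbols by continued fractions is due to Manin \cite{manin72}. The closest precedent for our argument is Cremona's treatment of $\Gamma_0(N)$ in weight $2$ \cite[Section 2.4]{cremona}. For $D=p$, the matrices produced by Algorithm~\ref{algo} are essentially his Heilbronn matrices, and we claim no novelty for them. M\"uhlenbruch \cite{muhlenbruch} uses a related expansion for period functions.

For more general groups, Merel \cite{merel94} describes a Hecke operator by a universal sum of matrices. Pa\c{s}ol and Popa \cite{pasolpopa,popa}, following Choie and Zagier \cite{choiezagier}, do the same for period polynomials. These descriptions require an identity satisfied by the sum, and a rule by which matrices of determinant $p$ act on $\Gamma\backslash SL_2(\ZZ)$. Accordingly, the proof in \cite{assaf} constructs a ``Merel pair'', verifies its three axioms and applies \cite[Theorem 4]{merel94}. It then quotes that a certain family of matrices satisfies Merel's identity \cite[Proposition 18]{merel94} and has $O(p\log p)$ members \cite[Proposition 8]{merel91}.

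We replace these steps by the coset computation in Lemma~\ref{lem:cosets} and the telescoping sum in Proposition~\ref{prop:euclid}. The formula in that lemma is the one that defines Assaf's map $\phi_p$. Our loop acts on cosets only through $SL_2(\ZZ)$, so it works for every double coset. The use of powers of vectors is borrowed from the definition of period polynomials. It handles each matrix in $O(k)$ operations, without fast polynomial arithmetic.

Like \cite{assaf}, we quote the two standard theorems that make modular symbols a model for $S_k(\Gamma)$. We also quote the dimension formulas and an inequality of Zograf \cite{zograf}. These last serve only to bound the number of generators in terms of $d$, a step left implicit in \cite{assaf}. None of the quoted statements concerns Hecke operators.

\subsection{Organization}

Section~\ref{sec:setup} fixes notation, and Section~\ref{sec:model} describes the model and our choice of generators. Section~\ref{sec:hecke} proves Theorem~\ref{thm:main} in its first two subsections, and then Theorem~\ref{thm:double} and Corollary~\ref{cor:intro matrix}. Section~\ref{sec:example} works out an example.

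\section{Setup and Notation}\label{sec:setup}

\subsection{Congruence Subgroups}

Let $\cR=\Gamma\backslash SL_2(\ZZ)$ and $G_0=G\cap SL_2(\ZZ/N\ZZ)$. Reduction identifies $\cR$ with $G_0\backslash SL_2(\ZZ/N\ZZ)$. We store $x\in\cR$ as a position in the list of representatives, so a product $xh$ with $h\in SL_2(\ZZ)$ costs $O(C)$. We use the matrices
\[
\sigma=\sm0{-1}10,\qquad \tau=\sm0{-1}1{-1},\qquad U=\sm1101,\qquad J=\sm{-1}00{-1}.
\]

For $D\ge1$, let $\cM_D$ be the set of $2\times2$ integer matrices of determinant $D$, and let
\[
\cA_D=\left\{\sm ab0e\in\cM_D \;\middle|\; 0\le b<e\right\}.
\]
Every $\beta\in\cM_D$ is uniquely a product $hA$ with $h\in SL_2(\ZZ)$ and $A\in\cA_D$ (Hermite normal form). Thus every coset $\Gamma\beta\subseteq\cM_D$ is uniquely of the form $yA$ with $y\in\cR$ and $A\in\cA_D$. We have $\#\cA_p=p+1$ for $p$ prime, and $\#\cA_D\le D^2$ in general.

\subsection{Modular Forms}

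For $\beta=\sm abce\in GL_2^+(\QQ)$ put $f\vert_\beta(z)=(\det\beta)^{k-1}(cz+e)^{-k}f(\beta z)$. For $\alpha\in\cM_D$, the Hecke operator on the space of cusp forms $S_k(\Gamma)$ is
\[
T_\alpha f=\sum_{\Gamma\beta\subseteq\Gamma\alpha\Gamma}f\vert_\beta .
\]
The sum has $I_\alpha$ terms, so $I_\alpha\le I_G\cdot\#\cA_D\le N^3D^2$. For a prime $p\nmid N$ with $\bar p\in\det(G)$, one defines $T_p=T_\alpha$ for any $\alpha$ in
\[
\Delta_p=\{\beta\in\cM_p\mid\bar\beta\in G\},
\]
as in \cite[Section 4.4]{assaf}. Lemma~\ref{lem:cosets} will show that the choice of $\alpha$ does not matter.

\section{An Explicit Model for \texorpdfstring{$S_k(\Gamma)$}{cusp forms}}\label{sec:model}

\subsection{Modular Symbols}

Let $n=k-2$ and $V=\operatorname{Sym}^n\QQ^2$. A matrix $\beta$ acts on the $n$-th power of a column vector $u$ by $\beta\cdot u^n=(\beta u)^n$. Let $GL_2(\QQ)$ act diagonally on $\BB_k=V\otimes\QQ[\mathbb{P}^1(\QQ)]$. Write $\{a,b\}=(b)-(a)$, and let $\MM_k\subseteq\BB_k$ be the span of the elements $P\otimes\{a,b\}$.

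We denote the $\Gamma$-coinvariants of these spaces by $\MM_k(\Gamma)$ and $\BB_k(\Gamma)$, and the kernel of the natural map $\partial:\MM_k(\Gamma)\to\BB_k(\Gamma)$ by $\Sk(\Gamma)$. For a coset $\xi=\Gamma\beta$ and $m\in\MM_k$, let $\xi m\in\MM_k(\Gamma)$ be the class of $\beta m$. The dual Hecke operator is
\[
T_\alpha^\vee(\Gamma m)=\sum_{\xi\in\Gamma\backslash\Gamma\alpha\Gamma}\xi m .
\]
It is well defined because right multiplication by $\Gamma$ permutes the cosets $\xi$. The same formula acts on $\BB_k(\Gamma)$, so $T_\alpha^\vee$ preserves $\Sk(\Gamma)$.

\subsection{Manin Symbols}

For $P\in V$ and $x\in\cR$, the \emph{Manin symbol} $[P,x]$ is the element $x(P\otimes\{0,\infty\})$ of $\MM_k(\Gamma)$. Directly from the definitions, for $g\in SL_2(\ZZ)$,
\begin{equation}\label{eq:definition}
T_\alpha^\vee[P,\Gamma g]=\sum_{yA\subseteq\Gamma\alpha\Gamma g}yA\,(P\otimes\{0,\infty\}),
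\end{equation}
where $y\in\cR$ and $A\in\cA_D$.

\begin{thm}[Manin's presentation, {\cite[Propositions 1 and 3]{merel94}}]\label{thm:manin}
Let $SL_2(\ZZ)$ act on $F=V\otimes\QQ[\cR]$ by $(P\otimes x)h=h^{-1}P\otimes xh$. The map $F\to\MM_k(\Gamma)$, $P\otimes x\mapsto[P,x]$, is onto, and its kernel is $F(1+\sigma)+F(1+\tau+\tau^2)+F(1-J)$.
\end{thm}

In place of the usual monomials, we use a basis of $V$ made of $n$-th powers.

\begin{lem}\label{lem:lagrange}
The elements $P_j=\col j1^n$, for $0\le j\le n$, form a basis of $V$. Given $u\in\QQ^2$, the coordinates of $u^n$ in this basis can be computed in $O(k)$ operations.
\end{lem}

\begin{proof}
We claim that
\[
\col st^n=\sum_{j=0}^n\Bigl(\prod_{i\ne j}\frac{s-it}{j-i}\Bigr)P_j .
\]
For $t=1$, both sides are polynomials in $s$ of degree at most $n$ that agree at $s=0,\dots,n$. The claim follows by homogeneity. The $n$-th powers span $V$, which has dimension $n+1$, so the $P_j$ form a basis. The $j$-th numerator is $\prod_{i<j}(s-it)\cdot\prod_{i>j}(s-it)$, and two passes through the indices give all these partial products. The $j$-th denominator is $(-1)^{n-j}j!\,(n-j)!$.
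\end{proof}

Our \emph{generators} are the symbols $[P_j,x]$ with $0\le j\le n$ and $x\in\cR$. Let $d_2=\dim S_2(\Gamma)$, which is the genus of $\Gamma$.

\begin{lem}\label{lem:count}
We have $I_G=O(d_2+1)$, and the number of generators is $(k-1)I_G=O(d)$.
\end{lem}

\begin{proof}
Let $\mu\ge I_G/2$ be the index of the image of $\Gamma$ in $PSL_2(\ZZ)$. Zograf's inequality \cite{zograf} states that $\mu\le128(d_2+1)$ for every congruence subgroup (see also \cite{abramovich}). This is the first claim.

Let $\nu_2,\nu_3,\nu_\infty$ count the elliptic points and cusps, and put $\nu=\nu_2/4+\nu_3/3+\nu_\infty/2$. The genus formula is $d_2-1+\nu=\mu/12$. Since $d\ne0$, either $k$ is even or $J\notin\Gamma$, and the dimension formulas give $d\ge(k-1)(d_2-1)+(k-2)\nu$ \cite[Theorems 3.1.1, 3.5.1 and 3.6.1]{diamond}. Hence
\[
d+2\ \ge\ d_2+1+(k-2)\mu/12\ \ge\ (k-1)\mu/128 .\qedhere
\]
\end{proof}

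\subsection{Pairing with Cusp Forms}

Cusp forms pair with modular symbols by
\[
\Bigl\langle f,\ \col st^n\otimes\{a,b\}\Bigr\rangle=\int_a^bf(z)\,(tz-s)^n\,dz .
\]
Suppose that $G$ is of real type. Then $\eta$ normalizes $\Gamma$, so it acts as an involution on $\MM_k(\Gamma)$, $\BB_k(\Gamma)$ and $\Sk(\Gamma)$. Let $\Sk(\Gamma)^\pm$ be its eigenspaces on $\Sk(\Gamma)$.

\begin{thm}[Eichler--Shimura--Shokurov, {\cite[Theorem 3 and Proposition 8]{merel94}}]\label{thm:pairing}
For either sign, the pairing between $S_k(\Gamma)$ and $\Sk(\Gamma)^\pm\otimes\mathbb{C}$ is perfect.
\end{thm}

\begin{cor}\label{cor:dual}
If $\eta\alpha\eta\in\Gamma\alpha\Gamma$, then $T_\alpha^\vee$ preserves $\Sk(\Gamma)^+$, and its restriction to this space is the transpose of $T_\alpha$ on $S_k(\Gamma)$.
\end{cor}

\begin{proof}
Conjugation by $\eta$ permutes $\Gamma\backslash\Gamma\alpha\Gamma$, so $\eta$ commutes with $T_\alpha^\vee$. The substitution $z\mapsto\beta z$ in the integral gives $\langle f,\beta m\rangle=\langle f\vert_\beta,m\rangle$. Now sum over the cosets $\Gamma\beta\subseteq\Gamma\alpha\Gamma$.
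\end{proof}

\section{Hecke Operators}\label{sec:hecke}

By Corollary~\ref{cor:dual}, our task is to write the right side of \eqref{eq:definition} in terms of the generators. We first expand one term, and then list the terms.

\subsection{Expansion of One Coset}

Below, $M0\in\mathbb{P}^1(\QQ)$ is the image of the cusp $0$ under $M$, that is, the ratio of the entries in the second column of $M$.

\begin{algo}\label{algo}
$\operatorname{Expand}(y,A)$. Expansion of the coset $yA$.
\end{algo}

\textbf{Input :} a coset $y\in\cR$ and a matrix $A\in\cA_D$.

\textbf{Output :} a list $L$ of pairs $(w,M)\in\cR\times\cM_D$.
\begin{enumerate}
\item $(w,M):=(y,A)$, $L:=\emptyset$.
\item While $M0\ne\infty$ do
\begin{enumerate}
\item Let $q$ be an integer nearest to $M0$, and let $h:=\sm q{-1}10$.
\item $(w,M):=(wh,\,h^{-1}M)$.
\item Append $(w,M)$ to $L$.
\end{enumerate}
\item Return $L$.
\end{enumerate}

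\begin{prop}\label{prop:euclid}
Algorithm~\ref{algo} stops after at most $1+\log_2D$ rounds, each of cost $O(C)$. For every $P\in V$,
\[
yA\,(P\otimes\{0,\infty\})=-\sum_{(w,M)\in L}[MP,w].
\]
\end{prop}

\begin{proof}
A round replaces the second column $\col be$ of $M$ by $\col e{qe-b}$, and $|qe-b|\le|e|/2$. The lower entry starts between $1$ and $D$, and the loop stops when it is $0$. This bounds the number of rounds, and each round calls $\operatorname{CosetIndex}$ once.

Put $E(w,M)=w(MP\otimes\{M0,\infty\})$. At the start this is $yA(P\otimes\{0,\infty\})$, because $A\infty=\infty$. At the end it is $0$, because $M0=\infty$. If a round takes $(w,M)$ to $(w',M')$, then $h^{-1}\infty=0$ gives
\[
E(w,M)=w'(M'P\otimes\{M'0,0\})=E(w',M')-[M'P,w'].
\]
Summing over the rounds gives the formula.
\end{proof}

\subsection{The Hecke Operators \texorpdfstring{$T_p$}{Tp}}

Let $p\nmid N$ be a prime, and let $\delta\in G$ have determinant $\bar p$.

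\begin{lem}\label{lem:cosets}
Let $g\in SL_2(\ZZ)$. For $A\in\cA_p$, let $y_A\in\cR$ be the coset of $\delta\bar g\bar A^{-1}\in SL_2(\ZZ/N\ZZ)$. Then
\[
\Delta_p\,g=\bigsqcup_{A\in\cA_p}y_AA .
\]
Moreover, $\Delta_p$ is a single double coset of $\Gamma$.
\end{lem}

\begin{proof}
The elements of $G$ of determinant $\bar p$ form the coset $G_0\delta$. So for $h\in SL_2(\ZZ)$,
\[
hA\in\Delta_p\,g\iff\bar h\bar A\bar g^{-1}\in G_0\delta\iff h\in y_A .
\]
This proves the decomposition. Taking $g=1$, we see that $\Gamma\beta\mapsto\ZZ^2\beta$ is a bijection from $\Gamma\backslash\Delta_p$ to the sublattices of index $p$ in $\ZZ^2$, that is, to the lines in $\mathbb{F}_p^2$. It respects the right action of $\Gamma$. This action is transitive on lines, since $\Gamma$ contains $\sm1N01$ and $\sm10N1$, whose reductions generate $SL_2(\mathbb{F}_p)$.
\end{proof}

\begin{cor}\label{cor:Tp}
The image of a generator under $T_p^\vee$ can be written as a linear combination of generators in $O((C+k)\,p\log p)$ operations. If $G$ is of real type, $T_p$ can be computed on $S_k(\Gamma)$ in $O((C+k)\,d\,p\log p)$ operations.
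\end{cor}

\begin{proof}
Let $x=\Gamma g$. Inverting $p$ modulo $N$ takes $O(\log p)$ operations, after which each of the $p+1$ cosets $y_A$ costs $O(C)$. Let $L_x$ be the concatenation of the lists $\operatorname{Expand}(y_A,A)$. It has at most $(p+1)(1+\log_2p)$ entries, each found at cost $O(C)$. By \eqref{eq:definition}, Lemma~\ref{lem:cosets} and Proposition~\ref{prop:euclid},
\begin{equation}\label{eq:formula}
T_p^\vee[P_j,x]=-\sum_{(w,M)\in L_x}\Bigl[\bigl(M\col j1\bigr)^n,\ w\Bigr].
\end{equation}
Lemma~\ref{lem:lagrange} writes each term as a combination of generators in $O(k)$ operations. This proves the first claim.

If $G$ is of real type then $\eta\Delta_p\eta=\Delta_p$, so Corollary~\ref{cor:dual} applies. There are $O(d)$ generators by Lemma~\ref{lem:count}, which gives the second claim.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{The Hecke Operators \texorpdfstring{$T_\alpha$}{of double cosets}}

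For a general $\alpha\in\cM_D$, only Lemma~\ref{lem:cosets} has to be replaced. We find the terms of \eqref{eq:definition}, for all $\Gamma g$ at once, by the standard orbit algorithm.

\begin{lem}\label{lem:orbit}
The triples $(\Gamma g,y,A)\in\cR\times\cR\times\cA_D$ with $yA\subseteq\Gamma\alpha\Gamma g$ can be listed in $O\bigl(I_GI_\alpha(C+\log(2DI_\alpha))\bigr)$ operations.
\end{lem}

\begin{proof}
Let $SL_2(\ZZ)$ act on $\cR\times(\Gamma\backslash\cM_D)$ by right multiplication. In the orbit of $(\Gamma,\Gamma\alpha)$, the points with first coordinate $\Gamma g$ are the $(\Gamma g,\Gamma\alpha\gamma g)$ with $\gamma\in\Gamma$. So the required triples are the $I_GI_\alpha$ points $(x,yA)$ of this orbit. We list them by applying $\sigma$ and $U$, which generate $SL_2(\ZZ)$, to each new point.

A matrix $s\in\{\sigma,U\}$ sends $(x,y,A)$ to $(xs,yh,A')$, where $As=hA'$ is the Hermite normal form. The normal form of any $\beta\in\cM_D$ costs $O(\log2D)$. Indeed, the row lattice of $\beta$ contains $D\ZZ^2$, so its echelon basis $A'$ is found by a bounded number of extended gcd computations on integers at most $D$, and then $h=\beta A'^{-1}$. To recognize new points we keep a balanced search tree for each $x$. It has at most $I_\alpha$ keys, so a search or insertion costs $O(\log2I_\alpha)$.
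\end{proof}

\begin{cor}\label{cor:Talpha}
If $G$ is of real type and $\eta\alpha\eta\in\Gamma\alpha\Gamma$, then $T_\alpha$ can be computed on $S_k(\Gamma)$ in $O((C+k)\,d\,I_\alpha\log(2DI_\alpha))$ operations.
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:orbit}, whose cost is within the bound since $I_G=O(d)$. Let $L_x$ be the concatenation of the lists $\operatorname{Expand}(y,A)$ over the $I_\alpha$ triples $(x,y,A)$. It has at most $I_\alpha(1+\log_2D)$ entries, and \eqref{eq:formula} holds with $T_\alpha^\vee$ on the left. Conclude as in Corollary~\ref{cor:Tp}.
\end{proof}

\begin{rem}
For $\alpha\in\Delta_p$ we have $D=p$ and $I_\alpha=p+1$. So Corollary~\ref{cor:Talpha} also gives the bound of Theorem~\ref{thm:main}, and it calls $\operatorname{CosetIndex}$ only on integer matrices.
\end{rem}

\begin{rem}\label{rem:genus}
The list $L_x$ depends on neither $j$ nor $k$. Suppose that we keep \eqref{eq:formula} as a sum of Manin symbols $[u^n,w]$, each stored as the pair $(u,w)$. Then an entry of $L_x$ costs $O(C+k)$ for all $j$ together, and there are $I_G=O(d_2+1)$ lists. With the output in this form, Theorems~\ref{thm:main} and~\ref{thm:double} hold with $d$ replaced by $1+\dim S_2(\Gamma)$.
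\end{rem}

\subsection{Passing to a Basis}

\begin{cor}\label{cor:matrix}
If $O(d^3)$ is added to the bound in Corollary~\ref{cor:Tp} or~\ref{cor:Talpha}, one obtains the matrix of the operator in a basis of $S_k(\Gamma)$ that depends only on $G$ and $k$.
\end{cor}

\begin{proof}
We have computed a lift of the dual operator to the space $F$ of Theorem~\ref{thm:manin}, and $\dim F=O(d)$. Since $\mathbb{P}^1(\QQ)=SL_2(\ZZ)/\langle U,J\rangle$, the map $P\otimes x\mapsto x(P\otimes(\infty))$ identifies $\BB_k(\Gamma)$ with $F/(F(1-U)+F(1-J))$. As $\sigma\infty=0$, the map $\partial$ is induced by $1-\sigma$. The involution $\eta$ is induced by $P\otimes x\mapsto\eta P\otimes\eta x\eta$.

Lemma~\ref{lem:lagrange} gives the matrices of $\sigma,\tau,U,J,\eta$ on $F$ in $O((C+k)d)$ operations. Gaussian elimination then gives a basis of $\Sk(\Gamma)^+$ and the matrix of the dual operator in it, in $O(d^3)$ operations. By Corollary~\ref{cor:dual}, the transpose is the matrix of the operator in the dual basis of $S_k(\Gamma)$.
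\end{proof}

\begin{rem}
Some additional term is needed for a dense matrix, here as in \cite{assaf}. For fixed $p$, $k$ and $C$, both bounds for $T_p$ are $O(d)$, while the matrix has $d^2$ entries. The term $d^3$ is absorbed once $p\ge d^2$.

No additional term is needed if the space is given with a basis of eigenforms, by a standard device (see \cite{stein}). Store each eigenform as a linear form $\phi$ on $\MM_k(\Gamma)$ with the same eigenvalues, tabulated on the generators, together with a generator $m$ such that $\phi(m)\ne0$. Its eigenvalue is $\phi(T_p^\vee m)/\phi(m)$. By the first claim of Corollary~\ref{cor:Tp}, the diagonal matrix of $T_p$ then costs $O((C+k)\,d\,p\log p)$ operations in the fields of values of the forms $\phi$. This count does not use Lemma~\ref{lem:count}.
\end{rem}

\section{An Application}\label{sec:example}

\subsection{The discriminant form}

We check \eqref{eq:formula} by hand for $N=1$, $k=12$ and $p=2$. There is a single coset $x$. Applied to $\sm2001$, $\sm1002$ and $\sm1102$, with $1/2$ rounded to $0$, Algorithm~\ref{algo} returns the matrices
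\[
\sm01{-2}0,\qquad\sm02{-1}0,\qquad\sm02{-1}{-1},\qquad\sm{-1}{-1}20 .
\]
Let $f$ be the normalized cusp form of weight $12$. The real part of $\bigl\langle f,\bigl[\col st^{10},x\bigr]\bigr\rangle$ is a nonzero multiple of its odd period polynomial \cite{manin73},
\[
\rho(s,t)=st\,(s^2-t^2)^2(s^2-4t^2)(4s^2-t^2).
\]
The four matrices send $\col31$ to $\col1{-6}$, $\col2{-3}$, $\col2{-4}$ and $\col{-4}6$. The values of $\rho$ at these vectors are $-1001$, $1$, $0$ and $1024$ times $\rho(3,1)=33600$. So the eigenvalue of $T_2$ is
\[
-(-1001+1+0+1024)=-24,
\]
in agreement with $f=q-24q^2+\cdots$.

\end{document}
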